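\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[The Brauer group of singular moduli spaces]{The Brauer group of singular moduli spaces of principal bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer group of the projective moduli space of semistable $G$-bundles on a complex curve of genus at least two, for every topological type and every almost simple group $G$ other than $PSO_{4l}$. It vanishes for simply connected groups, and for vector bundles of any rank with fixed determinant; the latter answers a question raised by Belmans, Petrella and Torres. It vanishes in the remaining cases too, except for an explicit family of quotients of $SL_N$ beginning with $SL_8/\mu_4$. For these it has order two, and its generator is trivial at the generic point.
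\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The \textit{Brauer group} $\Br(V)$ of a complex quasi-projective variety $V$ is the group of Morita classes of Azumaya algebras on $V$. By a theorem of Gabber it is the torsion subgroup of $H^2_{\text{\'et}}(V,\mathbb{G}_m)$ (see \cite{dJ}). If the strictly henselian local rings of $V$ are factorial, then $\Br(V)$ injects into the Brauer group of the function field (see \cite{Gr}). For other singular varieties this may fail, and $\Br(V)$ cannot be read off from the smooth locus or from a resolution.

Moduli spaces of semistable bundles on a curve $C$ are in general of this second kind. Write $SU_C(N,\xi)$ for the moduli space of semistable vector bundles of rank $N$ and determinant $\xi$. The following is known.
\begin{enumerate}
\item In genus at least three, the Brauer group of the stable locus of $SU_C(N,\xi)$ is cyclic of order $\gcd(N,\deg\xi)$ (see \cite{BBGN}).
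\item For a semisimple group $G$, the Brauer groups of the stack of $G$-bundles and of the smooth locus of the moduli space are computed in \cite{BHo} (see \cite{BHg} for $PGL_N$).
\item Every resolution of $SU_C(N,\xi)$ has trivial Brauer group (see \cite{BHH}).
\end{enumerate}

Remark 3.1 of \cite{BHH} asserts that $\Br(SU_C(N,\xi))$ vanishes as well. Belmans, Petrella and Torres observe in Section 4.3 of \cite{BPT} that the argument given there needs the moduli space to be \'etale locally factorial, while the theorem of \cite{DN} gives this only in the Zariski topology. They leave the vanishing open.

For moduli spaces of sheaves on K3 and Abelian surfaces, Perego and Rapagnetta prove in the locally factorial case that the Brauer group does inject into that of the smooth locus (see Section 3.3 of \cite{PR}). Following \cite{KLS}, they use that a character of a stabilizer is constant along a connected family of polystable sheaves. Lemma \ref{lem:torus} below is an argument of this kind. For principal bundles it is only a first step, because the stabilizers are disconnected and the moduli spaces are usually not locally factorial (see \cite{BLS}).

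In this paper we prove the vanishing for $SU_C(N,\xi)$, and we determine exactly how far it extends among almost simple groups with cyclic fundamental group.

\subsection{Notation and main results of the paper}

Let $C$ be a smooth, connected, complex projective curve of genus $g\geq2$, and let $\widetilde G$ be a simply connected almost simple group with centre $Z$. For $\delta\in Z$ we let $\tM^\delta$ be the projective moduli space of semistable $\delta$-twisted $\widetilde G$-bundles on $C$ (see \cite{BLS}). For $\delta=1$ these are ordinary $\widetilde G$-bundles, and for $\widetilde G=SL_N$ the spaces $\tM^\delta$ are the spaces $SU_C(N,\xi)$.

\begin{thm}
\label{thm:sc}
For every $\delta\in Z$ we have $\Br(\tM^\delta)=0$, and $H^3(\tM^\delta,\Z)$ is torsion-free. In particular $\Br(SU_C(N,\xi))=0$ for all $N$ and $\xi$.
\end{thm}

The strategy is as follows. A Brauer class is represented by a compatible family of characters of all the stabilizers, and it is trivial if this family comes from an equivariant line bundle. We show that every bundle with an automorphism can be deformed to one coming from a surface of genus one. There, by a theorem of Borel, Friedman and Morgan, the connected components are separated by the Chern--Simons invariant, which is the character of a line bundle. A reduction to genus one, by different means, is used in \cite{BK} to compute Picard groups.

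Now let $G=\widetilde G/\pi$ for a subgroup $\pi\subseteq Z$. For $\delta\in\pi$ we let $M_G^\delta$ be the projective moduli space of semistable $G$-bundles of topological type $\delta$. The group $\pi$ is cyclic unless $G=PSO_{4l}$. We write $v_2$ for the $2$-adic valuation.

\begin{thm}
\label{thm:main}
Suppose that $\pi$ is cyclic of order $n$, and let $\delta\in\pi$ have order $o$.
\begin{enumerate}
\item If $G=SL_N/\mu_n$ and
$$0<v_2(N/n)<v_2(n/o),$$
then $\Br(M_G^\delta)\simeq\Z/2\Z$, and the nontrivial class vanishes on a dense open subset.
\item In every other case $\Br(M_G^\delta)=0$.
\end{enumerate}
\end{thm}

Thus the Brauer group vanishes for $PGL_N$, $SO_N$ $(N\geq5)$, $PSp_{2l}$, $PSO_{4l+2}$, the half-spin groups and all the exceptional groups. The first case of point (1) is $G=SL_8/\mu_4$ with $\delta=1$. The nontrivial class is built from a quadratic refinement of the intersection form on $H^1(C,\Z/2\Z)$.

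\begin{rem}
By Lemma \ref{lem:top}, these theorems also give the second integral homology of the moduli spaces. It is $\Z\oplus\Z/2\Z$ in point (1) of Theorem \ref{thm:main}, and $\Z$ in all the other cases above.
\end{rem}

\begin{rem}
We do not treat $PSO_{4l}$. The cyclicity of $\pi$ is used in the reduction to genus one and throughout Section \ref{sec:two}.
\end{rem}

\section{Moduli spaces of flat connections}

This section collects the known results that we need. Cohomology has integral coefficients unless otherwise stated.

\subsection{Notation about moduli spaces}

Let $K$ be a maximal compact subgroup of $\widetilde G$, and write $[a,b]=aba^{-1}b^{-1}$. From now on, either $\pi$ is trivial and $\delta\in Z$ is arbitrary, or $\pi$ is cyclic and $\delta\in\pi$. We let
$$R:=\Big\{\rho=(A_1,B_1,\dots,A_g,B_g)\in K^{2g}\ \Big|\ \prod_i[A_i,B_i]=\delta\Big\},$$
and $\Gamma:=\pi^{2g}=H^1(C,\pi)$. The group $P:=K\times\Gamma$ acts on $R$ entrywise by $(a,\gamma)\cdot\rho=\gamma^{-1}a\rho a^{-1}$. We set
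$$\tM:=R/K,\qquad M:=R/P=\tM/\Gamma.$$
By the theorems of Narasimhan--Seshadri and Ramanathan (see \cite{Ram}), $\tM$ is homeomorphic to $\tM^\delta$, and for $\delta\in\pi$ the space $M$ is homeomorphic to $M_G^\delta$.

The \textit{inertia space} is
$$I:=\{(\rho,a)\in R\times K\ |\ \gamma(\rho,a)\in\Gamma\},\qquad \gamma(\rho,a):=([a,A_1],\dots,[a,B_g]).$$
Its fibre $P_\rho$ over $\rho$ is identified with the stabilizer of $\rho$ in $P$. The map $\gamma:P_\rho\to\Gamma$ is a homomorphism, and its image $\Gamma_\rho$ is the stabilizer in $\Gamma$ of the image of $\rho$ in $\tM$.

We use two facts on a compact, connected, simply connected Lie group $D$.
\begin{enumerate}
\item[(G1)] The centralizer of every element of $D$ is connected.
\item[(G2)] For $h\geq1$ the product of commutators $D^{2h}\to D$ is surjective (see \cite{Go}) and has connected fibres (see Theorem 7.2 of \cite{AMM}).
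\end{enumerate}

Let $E$ be the smooth $K/Z$-bundle of type $\delta$ on $C$, and let $\mathcal A$ be its space of connections. Let $\mathcal K$ be the group of sections of $E\times_{\rm Ad}K$, and $\mathcal K_*$ the subgroup of sections which are trivial at a base point. Then $R=\mathcal A_{\rm flat}/\mathcal K_*$ and $K=\mathcal K/\mathcal K_*$.

\begin{lem}
\label{lem:ab}
We have $H^1_K(R)=0$ and $H^2_K(R)\simeq\Z$, and $H^3_K(R)$ is torsion-free.
\end{lem}

\begin{proof}
The Yang--Mills flow retracts the semistable locus of $\mathcal A$ equivariantly onto $\mathcal A_{\rm flat}$ (see \cite{Rad}). The unstable strata have complex codimension at least $g\geq2$ (see Section 10 of \cite{AB}). Hence the homotopy quotient of $R$ by $K$ has the same $\pi_1$ and $\pi_2$ as $B\mathcal K$. As $K$ is $2$-connected and $\pi_3(K)=\Z$, these groups are $0$ and $\Z$. We conclude by the Hurewicz and universal coefficient theorems.
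\end{proof}

\subsection{The Chern--Simons line bundle}

We normalize the invariant inner product $(\cdot,\cdot)$ so that short coroots have square $2$. The Atiyah--Bott form on $\mathcal A$ is the curvature of a Hermitian line bundle $\mathcal L$, to which the action of $\mathcal K$ lifts canonically (see \cite{RSW} and \cite{Fr}).

The group of based sections of $E\times_{\rm Ad}(K/\pi)$ has identity component $\mathcal K_*$ and component group $\Gamma$. Take all unitary connection-preserving lifts of its elements to $\mathcal L$, and divide by $\mathcal K_*$. This gives a central extension
$$1\longrightarrow U(1)\longrightarrow\Theta\longrightarrow\Gamma\longrightarrow1.$$
The bundle $\mathcal L$ descends to a $(K\times\Theta)$-equivariant line bundle $L$ on $R$. The subgroup $U(1)$ acts on it by scalars, and its class generates $H^2_K(R)$. Diffeomorphisms of $C$ which fix a disc act on all these objects, and they act on $\Gamma$ through $Sp_{2g}(\Z)$.

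\begin{defn}
For $(\rho,a)\in I$ we let $\theta(\rho,a)\in\Theta$ be the unique lift of $\gamma(\rho,a)$ such that $(a,\theta(\rho,a))$ acts trivially on $L_\rho$. For $x\in\Gamma$ we let $\Sigma_x$ be the set of values of $\theta$ lying over $x$. We write $\Sigma_0\subset U(1)$ for this set when $x$ is the neutral element.
\end{defn}

The map $\theta$ is a homomorphism on each $P_\rho$. It is equivariant for the natural action of $P$ on $I$ and the conjugation action of $\Gamma$ on $\Theta$.

Consider two tuples in $K$ which satisfy the relations of a cellular presentation of the fundamental group of a closed oriented $3$-manifold up to the same elements of $Z$. They define flat $K/Z$-bundles, whose underlying bundles are identified up to gauge transformations lifting to $K$. The difference of their Chern--Simons invariants is therefore defined in $\mathbb R/\Z$, and we write $\cs\in U(1)$ for its exponential. A point of $I$ is such a tuple for $C\times S^1$. With a suitable choice of sign, $\cs$ has the following standard properties (see \cite{RSW}, \cite{Fr} and \cite{BFM}).
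\begin{enumerate}
\item[(C1)] It is constant under deformations of the tuples.
\item[(C2)] Pull-back by a map of degree $t$ raises it to the power $t$.
\item[(C3)] If $\iota,\iota'\in I$ and $\gamma(\iota)=\gamma(\iota')$, then $\theta(\iota)\theta(\iota')^{-1}=\cs(\iota,\iota')$.
\end{enumerate}
In particular $\theta$ is locally constant.

\subsection{Almost commuting triples}

For $c\in Z$, a \textit{$c$-triple} is a triple $(X,Y,e)\in K^3$ such that $[X,Y]=c$ and $e$ commutes with $X$ and $Y$. It defines a flat bundle on the $3$-torus, and we set
$$\tau(X,Y,e):=\cs((X,Y,e),(X,Y,1)).$$
By (G2) the pairs $(X,Y)$ form a connected space, so the value of $\cs$ on two $c$-triples is the ratio of their invariants $\tau$.

The centre acts on the affine Dynkin diagram, whose nodes are labelled by the comarks. We let $U_c$ be the set of roots of unity whose order divides the sum of the comarks over some orbit of $\langle c\rangle$. The following is contained in Theorems 1.5.1 and 1.8.1 of \cite{BFM}.

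\begin{thm}[Borel--Friedman--Morgan]
\label{thm:bfm}
The invariant $\tau$ is a bijection from the set of connected components of the space of $c$-triples onto $U_c$.
\end{thm}

\begin{rem}
\label{rem:U}
The diagrams show that $U_c=\mu_{{\rm ord}(c)}$ if $K=SU(N)$ or $K=Sp(l)$, and also if $K=Spin(4l+2)$ and $c\neq1$.
\end{rem}

\begin{rem}
\label{rem:crt}
Let $F:U_c\to U(1)$ be multiplicative on every cyclic group contained in $U_c$. On each of them $F$ is a power map, and the exponents are compatible on intersections. By the Chinese remainder theorem there is an integer $k$ with $F(u)=u^k$ for all $u\in U_c$.
\end{rem}

\section{The Brauer group and the characters of the stabilizers}

Here we express $\Br(M)$ in topological terms, and we relate it to the groups $P_\rho$.

\subsection{The Leray sequence}

Let $p:R\times_PEP\to M$ be the projection. By the slice theorem the stalk of $R^ip_*\Z$ at $[\rho]$ is $H^i(BP_\rho)$. This is $0$ for $i=1$, and $\Hom(P_\rho,U(1))$ for $i=2$. Setting $\X:=H^0(M,R^2p_*\Z)$, we get $H^1(M)=H^1_P(R)$ and an exact sequence
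\begin{equation}
\label{eq:leray}
0\longrightarrow H^2(M)\longrightarrow H^2_P(R)\longrightarrow\X\longrightarrow H^3(M)\longrightarrow H^3_P(R).
\end{equation}
Sequences of this kind are familiar for stacks with finite stabilizers (see for example \cite{Ac}).

A section in $\X$ is given locally by an equivariant line bundle, and it is determined by the action of the stabilizers on the fibres. We therefore view it as a continuous $P$-invariant function $f:I\to U(1)$ which is multiplicative on each $P_\rho$. For a compact group $A$ we write $A^\vee:=\Hom(A,U(1))$. A character $\chi\in\Theta^\vee$ has \textit{weight} $k$ if $\chi(u)=u^k$ on $U(1)$.

\begin{lem}
\label{lem:image}
The image of $H^2_P(R)$ in $\X$ is $\theta^*\Theta^\vee:=\{\chi\circ\theta\ |\ \chi\in\Theta^\vee\}$.
\end{lem}

\begin{proof}
A $P$-equivariant line bundle has the class of some $L^k$ in $H^2_K(R)$. As $H^1_K(R)=0$, the kernel of $H^2_{K\times\Theta}(R)\to H^2_K(R)$ is $H^2(B\Theta)=\Theta^\vee$. Hence the $P$-equivariant line bundles are the bundles $L^k\otimes\chi$ with $\chi$ of weight $-k$. By definition of $\theta$, the function of such a bundle is $\chi\circ\theta$.
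\end{proof}

\begin{lem}
\label{lem:top}
The group $H^2(M)$ has rank one, and $\Br(M)\simeq H^3(M)_{\rm tors}$.
\end{lem}

\begin{proof}
By (\ref{eq:leray}) and Lemma \ref{lem:ab} the rank is at most one. As $M$ is projective, the rank is one and $\operatorname{Pic}(M)\to H^2(M)$ has finite cokernel. By the exponential sequence this cokernel embeds in the vector space $H^2(M,\mathcal O_M)$, so it is zero.

As in Section 3.3 of \cite{PR}, we now combine the Kummer sequence with the comparison theorem for \'etale cohomology and Gabber's theorem. They identify the $j$-torsion of $\Br(M)$ with the cokernel of $H^2(M)\to H^2(M,\Z/j\Z)$, which is the $j$-torsion of $H^3(M)$.
\end{proof}

\subsection{The elements of $\X$ are locally constant}

\begin{lem}
\label{lem:torus}
Every $f\in\X$ is locally constant on $I$, and $\X$ is a torsion group.
\end{lem}

\begin{proof}
It is enough to show that $f(\rho,\cdot)$ is trivial on every torus of $P_\rho$. Indeed, $f$ then takes values in the roots of unity, and the semialgebraic set $I$ has finitely many components.

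For a set $J$ of simple roots, let $\Lambda_J\subseteq K$ be the standard Levi subgroup. Let $T_J$ be its connected centre and $D_J$ its derived group, which is simply connected. Write $\delta=\exp(\sum s_i\alpha_i^\vee)$, where the kernel of $\exp$ is the coroot lattice, and let $J_0:=\{i\ |\ s_i\notin\Z\}$. Then $\delta\in D_J$ if and only if $J\supseteq J_0$.

By (G2), the set $R_J:=R\cap\Lambda_J^{2g}$ is nonempty exactly when $J\supseteq J_0$, and it is then connected. So the character $\lambda_J:=f(\rho,\cdot)|_{T_J}$ does not depend on $\rho\in R_J$, and it is the restriction of $\lambda_{J_0}$. If a torus lies in $P_\rho$, then up to conjugation $\rho\in R_J$ and the torus lies in $T_J$, for some $J$. It remains to show that $\lambda_{J_0}$ is trivial.

Let $j\notin J_0$, and let $w$ be the longest element of the Weyl group of $J_0\cup\{j\}$. It conjugates $D_{J_0}$ to $D_{J'}$, where $J'=-w(J_0)$. As $\delta\in D_{J'}$, we have $J'=J_0$. Hence $w$ preserves $R_{J_0}$ and fixes $\lambda_{J_0}$. Moreover $-w$ fixes the node $j$, so $w$ acts by $-1$ on the line ${\rm Lie}(T_{J_0}\cap D_{J_0\cup\{j\}})$. As $j$ varies these lines span ${\rm Lie}(T_{J_0})$, and the statement follows.
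\end{proof}

\section{The map $\theta$ separates the components of $I$}

We now carry out the reduction to genus one, and we deduce Theorem \ref{thm:sc} from it.

\begin{prop}
\label{prop:sep}
\begin{enumerate}
\item Two points of $I$ with the same image under $\theta$ lie in the same connected component.
\item Let $x\in\Gamma$, and let $c$ generate the subgroup of $Z$ generated by $\delta$ and the entries of $x$. Then $|\Sigma_x|\leq|U_c|$. Moreover $\Sigma_0=U_\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\rho,a)\in I$ and $x=\gamma(\rho,a)$. As $\pi$ is cyclic, $x$ is $Sp_{2g}(\Z)$-equivalent to an element with at most one nontrivial entry. After applying a diffeomorphism, we may assume that $a$ commutes with every entry of $\rho$ except possibly $B_1$.

\textit{Step 1.} We deform $\rho$, keeping $a$ and $x$ fixed, until $A_i=B_i=1$ for all $i\geq2$.

The centralizer $S$ of $a$ is connected by (G1). It is normalized by $B_1$, because $[a,B_1]$ is central. Let $S_0$ be its connected centre and $D$ the universal cover of $[S,S]$. Choose $b\in[S,S]B_1$ so that the automorphism $\sigma$ which it induces on $D$ preserves a maximal torus $T_D$ and fixes no nonzero vector of ${\rm Lie}(T_D)$. A twisted Coxeter element has this property (see Section 7 of \cite{Sp}). We write
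$$A_1=t_1u,\qquad B_1=vb,\qquad A_i=t_iu_i,\qquad B_i=t'_iv_i\quad(i\geq2),$$
with $t_i,t'_i\in S_0$ and $u,v,u_i,v_i\in D$. The product of the commutators is $[t_1,b]$ times the image in $S$ of
$$\Phi:=uv\sigma(u)^{-1}v^{-1}\prod_{i\geq2}[u_i,v_i].$$
Both $\delta$ and $[t_1,b]$ are central in $S$. So the value $\tilde c$ of $\Phi$ at $\rho$ is central in $D$, and it lies in $T_D$.

Regard $\Phi$ as a map $D^{2g}\to D$. By (G2), the projection of the compact set $\Phi^{-1}(\tilde c)$ to the coordinates $(u,v)$ is surjective with connected fibres. Hence $\Phi^{-1}(\tilde c)$ is connected. The endomorphism $u\mapsto u\sigma(u)^{-1}$ of $T_D$ is surjective, so $\Phi^{-1}(\tilde c)$ contains a point with $v=u_i=v_i=1$. We move $\rho$ to this point, and then move $t_i$ and $t'_i$ to $1$ for $i\geq2$.

\textit{Step 2.} By Step 1, every component of $I$ over $x$ contains the pull-back of a triple $(A_1,B_1,a)$ under the degree one map $C\times S^1\to(S^1)^3$ which collapses the last $g-1$ handles. The commutators of this triple are prescribed by $\delta$ and $x$, and they generate $\langle c\rangle$. A change of basis in $SL_3(\Z)$ identifies the space of these triples with the space of $c$-triples. Both points now follow from (C2), (C3) and Theorem \ref{thm:bfm}. For the equality $\Sigma_0=U_\delta$ we also use that $\theta(\rho,1)=1$.
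\end{proof}

By Lemma \ref{lem:torus} and Proposition \ref{prop:sep}, every $f\in\X$ has the form
\begin{equation}
\label{eq:F}
f=F\circ\theta,
\end{equation}
where $F:\theta(I)\to U(1)$ is invariant under conjugation and multiplicative on each subgroup $\theta(P_\rho)$.

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Take $\pi$ trivial, so that $P=K$, $\Theta=U(1)$ and $\theta(I)=U_\delta$. By (\ref{eq:F}) and Remark \ref{rem:crt}, every $f\in\X$ is a power of $\theta$. By Lemma \ref{lem:image} and (\ref{eq:leray}), the group $H^3(\tM)$ then injects into $H^3_K(R)$. The latter is torsion-free by Lemma \ref{lem:ab}, and we conclude by Lemma \ref{lem:top}.
\end{proof}

\section{The Brauer group has order at most two}
\label{sec:two}

From now on $\pi=\langle z\rangle$ has order $n\geq2$, and $\delta=z^d$. We identify $\Gamma$ with $(\Z/n\Z)^{2g}$, written additively, with its intersection form $\pr{\cdot}{\cdot}$. Elements of $\Gamma$ are \textit{independent} if they are linearly independent modulo every prime dividing $n$. An element is \textit{primitive} if it has order $n$.

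We let $\nu$ be the least common multiple of the orders of the elements of $U_z$. It is a multiple of $n$, since the orbit of the affine node under $\pi$ is free.

\begin{defn}
Suppose that $n$ is even. A \textit{defective pair} is a pair $x,y$ of elements of one group $\Gamma_\rho$ which are linearly independent modulo $2$ and satisfy $\pr xy\not\equiv d \pmod 2$.
\end{defn}

We first construct points with large stabilizers. We then use them to show that every Brauer class comes from $\X$, and to compute $\X$.

\subsection{Some stabilizers}

Write $z=\exp(\varpi)$ for a coweight $\varpi$.

\begin{lem}
\label{lem:heis}
\begin{enumerate}
\item If $\pr xy=d$, then some $\Gamma_\rho$ contains $x$ and $y$.
\item If moreover $x,y$ are independent, there are $h\in\Sigma_x$ and $h'\in\Sigma_y$ with the following property. For all $\tau\in U_z$ and $t,t'\in\Z$, some group $\theta(P_\rho)$ contains $h\tau^t$ and $h'\tau^{t'}$, and also contains $\tau^d$ if $\tau^n=1$.
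\item The commutator in $\Theta$ of lifts of any $x,w\in\Gamma$ is $\zeta^{\pr xw}$, where $\zeta=e^{\pm2\pi i(\varpi,\varpi)}\in U_z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_1,\phi_2\in\Z^{2g}$ lift $x,y$, and let $\phi_3\in\Z^{2g}$. For a $z$-triple $(X,Y,e)$ with invariant $\tau$, consider the tuples $\rho=X^{\phi_1}Y^{\phi_2}e^{\phi_3}$ and $\rho^\circ=X^{\phi_1}Y^{\phi_2}$, formed entrywise. Their product of commutators is $z^{\pr{\phi_1}{\phi_2}}=\delta$. The elements $Y^{-1},X,e$ lie in $P_\rho$, and their images in $\Gamma$ are $x,y,0$. This proves (1).

Let $h:=\theta(\rho^\circ,Y^{-1})$ and $h':=\theta(\rho^\circ,X)$. By (G2) they do not depend on $(X,Y)$. The points $(\rho,Y^{-1})$, $(\rho,X)$ and $(\rho,e)$ are pulled back from the triple by maps $C\times S^1\to(S^1)^3$ of degrees $\pr{\phi_1}{\phi_3}$, $\pr{\phi_2}{\phi_3}$ and $\pr{\phi_1}{\phi_2}$. By (C2) and (C3), their images under $\theta$ are
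\begin{equation}
\label{eq:values}
h\tau^{\pr{\phi_1}{\phi_3}},\qquad h'\tau^{\pr{\phi_2}{\phi_3}},\qquad\tau^{\pr{\phi_1}{\phi_2}}.
\end{equation}
If $x,y$ are independent, we may take $\phi_1,\phi_2$ to be part of a basis of $\Z^{2g}$. The first two exponents are then arbitrary, and (2) follows.

For (3) we may assume that $x$ is primitive, so that a $y$ as above exists. Take $e=z$, and let $\phi_3$ lift $w$. Then $\rho$ is the translate of $\rho^\circ$ by $w$. The equivariance of $\theta$ and (\ref{eq:values}) give the formula, with $\zeta=\tau(X,Y,z)^{\pm1}$.

Up to inversion, $\tau(X,Y,z)$ is the scalar by which $z\in\mathcal K$ acts on $\mathcal L$ for a bundle of type $z$ on a $2$-torus. We compute it at a connection reduced to the maximal torus, with Chern class $\pm\varpi$. This connection is fixed by the subgroup $\exp(t\varpi)$ of $\mathcal K$. Since the moment map is the curvature, this subgroup acts on the fibre of $\mathcal L$ by $e^{\pm2\pi it(\varpi,\varpi)}$.
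\end{proof}

We let $r$ be the order of $\zeta$, which divides $n$. We need the following values, where $m:=N/n$ in the first column.
\begin{equation}
\label{eq:table}
\begin{array}{c|cccc}
K & SU(N) & Sp(l),\ l\text{ odd} & E_6 & Spin(4l+2)\\
n & n & 2 & 3 & 4\\ \hline
(\varpi,\varpi) & m-m/n & l/2 & 4/3 & (2l+1)/4\\
r & n/\gcd(n,m) & 2 & 3 & 4
\end{array}
\end{equation}

\begin{lem}
\label{lem:typeA}
Suppose that $K=SU(N)$, and let $m=N/n$.
\begin{enumerate}
\item For all $\rho$ and all $x,y\in\Gamma_\rho$, the integer $n/o$ divides $m\pr xy$.
\item Some $\Gamma_\rho$ contains elements $x,y$ with $\pr xy=r$.
\item If $n$ and $m$ are even and $v_2(n/o)\leq v_2(m)$, then there is a defective pair.
\end{enumerate}
\end{lem}

\begin{proof}
Applying $\theta$ to a commutator in $P_\rho$ gives $\zeta^{\pr xy}\in\Sigma_0=\mu_o$. This is (1).

Let $\rho_0\in U(o)^2$ be a pair of clock and shift matrices with commutator $\delta$. It is conjugate to $\eta\rho_0$ for every $\eta\in\mu_o^2$. Let $n_1,n_2$ be divisors of $n$, and let $A=\mu_{n_1}\times\mu_{n_2}$. Suppose that the order of $A/(A\cap\mu_o^2)$ divides $N/o=(n/o)m$.

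Form the direct sum of the pairs $\eta\rho_0$ over representatives $\eta$ of this quotient. Repeat it so as to reach rank $N$, and rescale the two matrices to have determinant one. Completing with identity matrices, we get $\rho\in R$ with $A\subseteq\Gamma_\rho$. Thus $\Gamma_\rho$ contains two elements with intersection number $(n/n_1)(n/n_2)$. The choice $n_1=n$, $n_2=\gcd(n,m)$ is allowed, and it gives (2).

Under the hypotheses of (3), the choice $n_1=n_2=2^{v_2(n)}$ is allowed, because the quotient has order $4^{v_2(n/o)}$. It gives an odd intersection number, and hence a defective pair if $d$ is even.

Suppose that $d$ is odd. Take $X,Y\in K$ such that $[X,Y]$ is central and $[X,Y]^m=z$. Take $\phi_1,\phi_2$, part of a basis of $\Z^{2g}$, with $\pr{\phi_1}{\phi_2}=md$. Then $\rho=X^{\phi_1}Y^{\phi_2}$ lies in $R$, and $Y^{-m},X^m\in P_\rho$ have images $\phi_1,\phi_2$ in $\Gamma$. As $md$ is even, these form a defective pair.
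\end{proof}

\begin{lem}
\label{lem:ntwo}
Suppose that $n=2$, and that $K$ is neither $SU(N)$ nor $Sp(l)$ with $l$ odd. Then there is a defective pair.
\end{lem}

\begin{proof}
We claim that there are commuting elements $a,a'\in K$ and elements $b,b'\in K$ with
$$[a,b]=[a',b']=z,\qquad[a,b']=[a',b]=1.$$
Granting this, if $d=0$ we take $\rho=(a,a',1,\dots,1)$. The images of $b,b'\in P_\rho$ then have intersection number $1$. If $d=1$ we take $\rho=(a,b,1,b',1,\dots,1)$. The images of $a,a'\in P_\rho$ are then independent, with intersection number $0$.

For $K=Sp(2)$ the claim holds with the quaternionic scalars $a=i$, $b=j$ and the matrices
$$a'=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b'=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The diagonal embedding gives it for $Sp(l)$ with $l$ even.

In the remaining types, $B_l$ $(l\geq3)$, $D_l$ $(l\geq4)$ and $E_7$, some comark equals $2$. Commuting pairs up to conjugation form the space $(\mathbb E\otimes Q^\vee)/W$, where $\mathbb E$ is any elliptic curve, $Q^\vee$ is the coroot lattice and $W$ is the Weyl group. The claim says that $\pi^2$, acting by translations, has a fixed point there.

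By \cite{Lo}, this variety is the weighted projective space whose weights are the comarks. At least two weights equal $1$, so its automorphisms are those of the graded polynomial ring, modulo $\C^*$ (see \cite{Co}). The preimage of $\pi^2$ is reductive, so we may choose the variables in such a way that it acts linearly on those of each weight. Its commutators lie in $\{\pm1\}\subset\C^*$, which acts trivially in weight $2$. It therefore has a common eigenvector in weight $2$, and this is the required fixed point.
\end{proof}

\subsection{Every Brauer class comes from $\X$}

\begin{prop}
\label{prop:coker}
We have $\Br(M)\simeq\X/\theta^*\Theta^\vee$.
\end{prop}

\begin{proof}
By (\ref{eq:leray}) and Lemmas \ref{lem:image}, \ref{lem:top} and \ref{lem:torus}, it is enough to show that every torsion class $\beta\in H^3(M)$ vanishes in $H^3_P(R)$.

We have $H^1(\tM)=0$, and $H^2(\tM)\simeq\Z$ with trivial $\Gamma$-action. By Theorem \ref{thm:sc}, $H^3(\tM)$ is torsion-free. The Cartan--Leray spectral sequence then shows that the image of $\beta$ in $H^3_\Gamma(\tM)$ comes from $H^3(\Gamma,\Z)$. Taking commutators identifies $H^3(\Gamma,\Z)=H^2(\Gamma,U(1))$ with the group of alternating forms on $\Gamma$. Let $B$ be a form which gives the image of $\beta$. As $\beta$ is pulled back from $M$, the form $B$ is trivial on every $\Gamma_\rho$.

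Let $x$ be primitive. By point (1) of Lemma \ref{lem:heis}, $B(x,\cdot)$ is trivial on a coset of $x^\perp$, and hence on $x^\perp$. Apply this to the vectors of a symplectic basis $\mathbf a_i,\mathbf b_i$, and to the orthogonal vectors $\mathbf a_i+\mathbf a_j$ and $\mathbf b_i-\mathbf b_j$. We get $B(x,y)=\omega^{\pr xy}$ for some $\omega\in\mu_n$.

We claim that $\omega^r=1$. This is clear if $r=n$, and for $SU(N)$ it follows from point (2) of Lemma \ref{lem:typeA}. By (\ref{eq:table}), in the remaining cases $n=2$ and Lemma \ref{lem:ntwo} applies. Then some $\Gamma_\rho$ contains a pair with intersection number $1$, by Lemma \ref{lem:heis} if $d=1$ and by Lemma \ref{lem:ntwo} if $d=0$. This proves the claim.

So $\omega$ is a power of $\zeta$, and $B$ is a multiple of the class of $\Theta$. That class vanishes in $H^3_P(R)$, because the $(K\times\Theta)$-equivariant line bundle $L$ has weight one.
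\end{proof}

\subsection{Reduction to functions on $\Gamma$}

\begin{prop}
\label{prop:slope}
Let $f=F\circ\theta\in\X$.
\begin{enumerate}
\item There is a unique $k\in\Z/\nu\Z$ such that $F(h_1)F(h_2)^{-1}=(h_1h_2^{-1})^k$ for every primitive $x$ and all $h_1,h_2\in\Sigma_x$. It satisfies $\zeta^k=1$.
\item The function $f$ factors through $\gamma:I\to\Gamma$ if and only if $k=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Proof of (1).} Let $x,y$ be independent with $\pr xy=d$, and take $h,h'$ as in Lemma \ref{lem:heis}. For $\tau\in U_z$ we have
$$F(h\tau^t)F(h'\tau^{t'})=F(hh'\tau^{t+t'})$$
for all $t,t'$. Hence the maps $t\mapsto F(h\tau^t)/F(h)$ and $t\mapsto F(h'\tau^t)/F(h')$ coincide, and they are homomorphisms. By Remark \ref{rem:crt} there is $k$ such that $F(hu)=F(h)u^k$ and $F(h'u)=F(h')u^k$ for all $u\in U_z$.

Point (2) of Proposition \ref{prop:sep} gives $\Sigma_x=hU_z$ and $\Sigma_y=h'U_z$. So the formula holds for $x$ and for $y$ with the same $k$, and either of them determines $k$ modulo $\nu$. By Lemma \ref{lem:count}, any two primitive elements are linked by a chain of such pairs. Finally, $\zeta h$ is conjugate to $h$, so $\zeta^k=1$.

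\textbf{Proof of (2).} The condition is clearly necessary. Suppose that $k=0$. We must show that $F$ is constant on $\Sigma_x$ when $x$ is not primitive.

Consider first $(\rho,a)$ with $\gamma(\rho,a)=0$. Up to conjugation $a$ lies in the exponential of the alcove. We move $a$ along a segment to a vertex of the smallest closed face containing it. The centralizer can only grow in this process, so we may assume that the centralizer $S$ of $a$ is semisimple. Let $D$ be its universal cover.

The tuple $\rho$ lifts to $D$, with product of commutators a central element $\tilde c$ over $\delta$. Let $\tilde z\in D$ lift $z$, and let $X\in D$ be the exponential of the barycentre of the alcove of $D$. The centre of $D$ fixes this barycentre, so for each central $u$ there is $Y_u\in D$ with $[X,Y_u]=u$. By (G2) we can deform $\rho$ inside $S^{2g}$ to the image $\rho'$ of
$$(X,Y_{\tilde c},1,Y_{\tilde z},1,\dots,1).$$
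Now $X$ and $aX$ lie in $P_{\rho'}$. They have the same image $(1,\delta,1,z,1,\dots,1)$ in $\Gamma$, and it is primitive. Hence
$$f(\rho,a)=f(\rho',aX)f(\rho',X)^{-1}=1,$$
so that $F=1$ on $\Sigma_0$.

Suppose now that $x\neq0$ is not primitive. Then $n$ is composite, so $K$ is $SU(N)$ or $Spin(4l+2)$, and Remark \ref{rem:U} applies. Write $x=jx_0$ with $x_0$ primitive and $j\,|\,n$. Proposition \ref{prop:sep} gives $|\Sigma_x|\leq n/\gcd(j,d)$.

Apply point (2) of Lemma \ref{lem:heis} to $x_0$, with $\tau$ a generator of $U_z=\mu_n$. The elements $(h\tau^t)^j\tau^{ds}$, for $s,t\in\Z$, lie in $\Sigma_x$. There are $n/\gcd(j,d)$ of them, so they exhaust $\Sigma_x$. On each of them $F$ takes the value $F(h\tau^t)^jF(\tau^d)^s=F(h)^j$.
\end{proof}

\begin{prop}
\label{prop:criterion}
The group $\Br(M)$ has order two if $n$ is even, $\zeta^{\nu/2}=1$ and there is no defective pair. Otherwise it is trivial.
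\end{prop}

\begin{proof}
Let $\mathcal F$ be the group of functions $\Gamma\to U(1)$ which are multiplicative on every $\Gamma_\rho$. By the slice theorem, composition with $\gamma$ maps $\mathcal F$ into $\X$. As $\gamma$ is surjective by Lemma \ref{lem:heis}, this identifies $\mathcal F$ with the subgroup where $k=0$.

The invariant $k$ of $\chi\circ\theta$ is the weight of $\chi$ modulo $\nu$. A character of weight $k$ exists whenever $\zeta^k=1$, because $[\Theta,\Theta]=\langle\zeta\rangle$. Propositions \ref{prop:coker} and \ref{prop:slope} therefore give
$$\Br(M)\simeq\mathcal F/\langle\Gamma^\vee,f_\nu\rangle,$$
where $f_\nu\circ\gamma=\chi\circ\theta$ for a character $\chi$ of weight $\nu$.

By point (1) of Lemma \ref{lem:heis}, Lemma \ref{lem:functions} applies to every element of $\mathcal F$. It gives an injection $\epsilon:\mathcal F/\Gamma^\vee\to\{\pm1\}$, which is trivial if $n$ is odd. Suppose from now on that $n$ is even.

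\textit{Step 1.} We show that $\epsilon$ is surjective if and only if there is no defective pair. Let $q$ be a quadratic refinement of the intersection form on $\Gamma/2\Gamma$, and set
\begin{equation}
\label{eq:Q}
Q(x):=\begin{cases}(-1)^{q(x)+d}&\text{if }x\notin2\Gamma,\\ 1&\text{if }x\in2\Gamma.\end{cases}
\end{equation}
The ratio $Q(x+y)/(Q(x)Q(y))$ is $(-1)^{\pr xy+d}$ if $x,y$ are linearly independent modulo $2$, and $1$ otherwise. So $Q$ satisfies the hypothesis of Lemma \ref{lem:functions} with $\epsilon(Q)=-1$, and $Q\in\mathcal F$ if and only if there is no defective pair. Conversely, if some $f\in\mathcal F$ has $\epsilon(f)=-1$, then $f/Q$ is a character by the same lemma. Hence $Q\in\mathcal F$.

\textit{Step 2.} We show that $\epsilon(f_\nu)=\zeta^{\nu/2}$. For each primitive $x$ choose $h_x\in\Sigma_x$. The power $h_x^\nu$ lies in $U(1)$, and it does not depend on the choice. It does not depend on $x$ either, because diffeomorphisms act transitively on primitive elements. Call it $s$.

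If $x,y$ are independent, write $h_{x+y}=uh_xh_y$ with $u\in U(1)$. Raising to the power $\nu$ gives $s=u^\nu s^2\zeta^{\pm\pr xy\nu(\nu-1)/2}$. As $\nu$ is even and $\zeta^\nu=1$, we get
$$\frac{f_\nu(x+y)}{f_\nu(x)f_\nu(y)}=u^\nu=s^{-1}(\zeta^{\nu/2})^{\pr xy}.$$
This completes Step 2, and the two steps give the statement.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:sc} and Proposition \ref{prop:criterion}, the Brauer group vanishes if $n$ is odd. We therefore assume that $n$ is even.

\textbf{The groups which are not of type $A$.} Suppose that $K=Sp(l)$ with $l$ odd, or that $K=Spin(4l+2)$ and $n=4$. Then $\nu=n=r$ by Remark \ref{rem:U} and (\ref{eq:table}), so $\zeta^{\nu/2}=-1$. In all other cases $n=2$, and Lemma \ref{lem:ntwo} provides a defective pair. Either way $\Br(M)=0$ by Proposition \ref{prop:criterion}.

\textbf{The groups of type $A$.} Let $m=N/n$. We have $\nu=n$ and $\zeta^{\nu/2}=(-1)^m$, so $\Br(M)=0$ if $m$ is odd. If $m$ is even and $v_2(n/o)\leq v_2(m)$, then point (3) of Lemma \ref{lem:typeA} provides a defective pair, and again $\Br(M)=0$.

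Suppose finally that $0<v_2(m)<v_2(n/o)$. As $n/o=\gcd(n,d)$, the integer $d$ is even. By point (1) of Lemma \ref{lem:typeA}, all intersection numbers on every $\Gamma_\rho$ are even. So there is no defective pair, and $\Br(M)\simeq\Z/2\Z$.

It remains to show that the nontrivial class vanishes on a dense open subset. Let $\bar p:[\tM/\Gamma]\to M$ be the coarse moduli morphism. The function $Q$ of (\ref{eq:Q}) defines a section of the \'etale sheaf $R^1\bar p_*\mu_2$, and hence of $R^1\bar p_*\mathbb G_m$. The proof of Proposition \ref{prop:criterion} shows that this section does not come from a $\Gamma$-linearized line bundle. Its image under the Leray differential
$$H^0(M,R^1\bar p_*\mathbb G_m)\longrightarrow H^2_{\text{\'et}}(M,\mathbb G_m)$$
is therefore the nontrivial Brauer class.

The section vanishes on the open subset of $M$ over which $\Gamma$ acts freely, so the class vanishes there too. This subset is nonempty. Indeed, a stable bundle of rank $N$ which is isomorphic to its twist by a line bundle of order $j>1$ is a direct image from an \'etale cover of degree $j$. Such bundles depend on only $N^2(g-1)/j+1$ parameters, against $N^2(g-1)+1$ for all stable bundles. \qed

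\section{Appendix: functions on a symplectic module}

We prove here the two elementary lemmas used in Section \ref{sec:two}. As before, $\Gamma=(\Z/n\Z)^{2g}$ with $n,g\geq2$.

The intersection numbers of a vector with a family of independent elements can be prescribed arbitrarily. Moreover, solutions of such a system modulo the primes $p$ dividing $n$ lift simultaneously to a solution in $\Gamma$. So additional conditions of independence can be checked by counting points over each $\mathbb F_p$.

\begin{lem}
\label{lem:count}
\begin{enumerate}
\item Given two primitive elements, there is a third which is independent from each of them.
\item If $x,x'$ are independent and $s\in\Z/n\Z$, there is $y$, independent from $x$ and from $x'$, with $\pr xy=\pr{x'}y=s$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $p$ there are at least $p^{2g-2}\geq p^2$ candidates. The two lines to be avoided contain at most $2p-1$ points.
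\end{proof}

\begin{lem}
\label{lem:functions}
Let $f:\Gamma\to U(1)$ be multiplicative on the subgroup generated by $x$ and $y$ whenever $\pr xy=d$.
\begin{enumerate}
\item There is a sign $\epsilon=\epsilon(f)$, equal to $1$ if $n$ is odd, such that
$$f(x+y)=\epsilon^{\pr xy+d}f(x)f(y)$$
for all independent $x,y$.
\item If $\epsilon(f)=1$, then $f$ is a character of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Proof of (1).} Let $c(x,y):=f(x+y)/(f(x)f(y))$. If $\pr xw=d$ and $\pr yw=0$, the hypothesis applied to $(x,w)$ and to $(x+y,w)$ gives $c(x+w,y)=c(x,y)$.

Suppose that the three elements $x,x',y$ are independent, and that $\pr xy=\pr{x'}y$. Choose $x''$ with $\pr x{x''}=\pr{x'}{x''}=d$ and $\pr{x''}y=\pr xy$. Taking $w=x''-x$ and $w=x''-x'$, we get $c(x,y)=c(x'',y)=c(x',y)$.

The equality $c(x,y)=c(x',y)$ still holds if only the two pairs $(x,y)$ and $(x',y)$ are independent. To see this, compare both with $(x_1,y)$, where $\pr{x_1}y=\pr xy$ and $x_1$ lies outside the two planes modulo each $p$. Such an $x_1$ exists because $p^{2g-1}>2p^2-p$. Since $c$ is symmetric, the same holds in the second variable. By Lemma \ref{lem:count} there is then a function $\varphi$ on $\Z/n\Z$ with $c(x,y)=\varphi(\pr xy)$ for all independent $x,y$.

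We apply the identity $c(x,y)c(x+y,w)=c(y,w)c(x,y+w)$ to
$$x=\mathbf a_1,\qquad y=t\mathbf a_1+s\mathbf b_1+\mathbf a_2,\qquad w=\mathbf b_1.$$
It gives $\varphi(s)\varphi(t+1)=\varphi(t)\varphi(s+1)$ for all $s,t$. Hence $\varphi(s)=\varphi(0)\epsilon^s$ with $\epsilon^n=1$. The symmetry of $c$ gives $\epsilon^2=1$, and the hypothesis gives $\varphi(d)=1$.

\textbf{Proof of (2).} Every element has the form $jv$ with $v$ primitive, and $f(jv)=f(v)^j$ by hypothesis. If $w$ is independent from $v$, then point (1) and induction on $j$ give $f(w+jv)=f(w)f(jv)$.

Let $x$, $y$ and $x+y$ be multiples of the primitive elements $x_0$, $y_0$ and $v_0$. Choose $w$ independent from $y_0$ and from $v_0$, and such that $w+y$ is independent from $x_0$. This is possible because $3p<p^{2g}$. Then
$$f(x+y)f(w)=f(x+y+w)=f(x)f(y+w)=f(x)f(y)f(w),$$
and $f$ is a character.
\end{proof}

\end{document}
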